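\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The core of powers of ideals in arbitrary local rings}
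\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a formally unmixed Noetherian local ring of positive dimension with maximal ideal $\m$ and infinite residue field $k$. We do not assume that $R$ is Cohen--Macaulay. We show that there is an integer $N$, depending only on $R$, such that the formula of Polini and Ulrich computes the core of $I^n$ for every $\m$--primary ideal $I$ and every $n\ge N$. If $k$ has characteristic $p>0$ we also require $n(p-1)\ge r(I)$, so that the dependence on the characteristic disappears for high powers. Without the unmixedness assumption we determine the core of all high powers of every $\m$--primary ideal, in every characteristic. For an arbitrary ideal we show that the cores of its powers detect whether its cohomological dimension equals its analytic spread.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m)$ is a Noetherian local ring of dimension $d>0$ with infinite residue field $k$, and $I$ is a proper ideal. An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r\ge0$, and the least such $r$ is denoted by $r_J(I)$. The \emph{minimal} reductions are those generated by $\ell(I)$ elements, where $\ell(I)$ is the analytic spread. The minimum of $r_J(I)$ over the minimal reductions is the \emph{reduction number} $r(I)$. The \emph{core} of $I$, introduced by Rees and Sally (\cite{RS}), is the intersection of all reductions of $I$.

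To know the core is to know the best Brian\c{c}on--Skoda theorem for $I$, and much of the work on this ideal has been a search for a formula (\cite{HS}, \cite{CPU1}, \cite{CPU2}, \cite{HySm}, \cite{HT}, \cite{PU}). For $\m$--primary ideals the central result is the following.

\begin{theorem}[\cite{PU}, see also \cite{HT}]\label{PU}
Let $R$ be Cohen--Macaulay, let $I$ be $\m$--primary, and let $J$ be a minimal reduction of $I$. If $\chr k=0$ or $\chr k>r_J(I)$, then
\[
\core(I)=J^{s+1}:I^s\qquad\text{for every } s\ge r_J(I).
\]
\end{theorem}

Neither hypothesis can be omitted. In small characteristic the formula fails (\cite[Example 4.9]{PU}), and Fouli showed that the natural substitute $J^{s+1}:\sum_{b\in I}(J,b)^s$ fails as well (\cite[Example 4.1]{F}). The formula can be recovered by imposing conditions on the special fiber ring (\cite{FPU1}). Less is known when $R$ is not Cohen--Macaulay. The proofs of Theorem~\ref{PU} use that every minimal reduction is generated by a regular sequence. Hyry and Smith (\cite{HySm}) avoid this by intersecting submodules of the canonical module, under vanishing assumptions, but we know of no general formula for the core itself. We are led to ask:

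\begin{question}\label{question}
What remains of Theorem~\ref{PU} if $R$ is not Cohen--Macaulay and the characteristic of $k$ is arbitrary?
\end{question}

Our answer is that both obstructions disappear when $I$ is replaced by a power, and that the power needed to remove the first one does not depend on $I$. Recall that $R$ is \emph{formally unmixed} if every associated prime of $\widehat R$ has dimension $d$. Every complete local domain has this property. The \emph{limit closure} of a parameter ideal $J=(y_1,\dots,y_d)$ is
\[
J^{\lim}=\bigcup_{j\ge0}\,(y_1^{j+1},\dots,y_d^{j+1}):(y_1\cdots y_d)^j .
\]

\begin{theorem}\label{main}
Let $R$ be formally unmixed. There is an integer $N$, depending only on $R$, such that the following hold for every $\m$--primary ideal $I$ and every $n\ge N$.
\begin{enumerate}
\item[(a)] $\core(I^n)=\bigcap J^{\lim}$, where $J$ ranges over the minimal reductions of $I^n$.
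\item[(b)] If $\chr k=0$, or if $\chr k=p>0$ and $n(p-1)\ge r(I)$, then
\[
\core(I^n)=J^{s+1}:I^{ns}
\]
for every minimal reduction $J$ of $I^n$ and every $s\ge r_J(I^n)$.
\end{enumerate}
If $R$ is Cohen--Macaulay one can take $N=1$.
\end{theorem}

Theorem~\ref{PU} is the case $n=N=1$. The passage to powers is necessary: already for complete domains of dimension two, $N$ can be forced to be arbitrarily large (Example~\ref{exN}). Our proof does not give an explicit value of $N$, and we make no claim about the core of the powers that the theorem leaves out.

If we give up uniformity in $I$, we can drop all assumptions on the ring. The core of an $\m$--primary ideal is contracted from the completion, so it suffices to treat complete rings.

\begin{theorem}\label{general}
Let $R$ be complete. There are ideals $\f c_0,\dots,\f c_d$, depending only on $R$, with $R/\f c_q$ unmixed of dimension $q$, such that for every $\m$--primary ideal $I$ and all $n\gg0$
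\[
\core(I^n)=\f c_0\cap\bigcap_{q=1}^d\big((J_q^{\,s+1}+\f c_q):I^{ns}\big).
\]
Here $J_q\subset I^n$ is any ideal whose image in $R/\f c_q$ is a minimal reduction of the image of $I^n$, and $s\gg0$.
\end{theorem}

Our method also applies beyond $\m$--primary ideals. It computes the core of high powers of equimultiple ideals in formally unmixed rings (Theorem~\ref{equi}). For any ideal of analytic spread $\ell>0$ in any $R$, it shows that $H^\ell_I(R)=0$ if and only if for each $c$ one has $I^{\ell n-c}\subset\core(I^n)$ for $n\gg0$ (Corollary~\ref{cd}).

In Section~\ref{secA} we bound the core from above by the annihilator $A_m$ of a finitely generated submodule of $H^\ell_I(R)$. Descriptions of this kind go back to Hyry and Smith (\cite{HySm}); see also \cite{FPU2}. When $R$ is not Cohen--Macaulay the map $R/J\to H^\ell_I(R)$ has a kernel, and this is the main difficulty. In Section~\ref{secrev} we show that this kernel misses the elements of high $I$--adic order. The estimate depends on the torsion in the local cohomology of the extended Rees algebra, and in Section~\ref{secunif} we bound this torsion independently of $I$. Theorem~\ref{general} is proved in Section~\ref{secgen}, and Section~\ref{secex} contains examples.

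We end the introduction with some notation. Let $\RR=R[It,u]$, $u=t^{-1}$, be the extended Rees algebra of $I$. Thus $\RR_j=I^jt^j$, where $I^j=R$ for $j\le0$. We write $H^i(-)$ for local cohomology with support in the ideal generated by $It$. Each $H^i(\RR)_j$ is a finitely generated $R$--module, and it vanishes for $j\gg0$. Indeed, this holds for $R[It]$ by Serre's theorems, and $\RR/R[It]$ is a torsion module in negative degrees with finitely generated components. Since $H^i(\RR)[u^{-1}]=H^i_I(R)[t,t^{-1}]$, we have natural maps
\[
\theta:H^i(\RR)_j\longrightarrow H^i_I(R),
\]
whose kernels consist of the elements killed by a power of $u$. If $y_1,\dots,y_\ell$ generate $I$ up to radical and $\alpha$ is a vector of positive integers, then $[b/y^\alpha]\in H^\ell_I(R)$ is the \v{C}ech class of $b/y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}$, and $|\alpha|=\sum\alpha_i$. With this notation, $f\in(y)^{\lim}$ means $[f/y_1\cdots y_\ell]=0$.

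\section{The ideal $A_m$}\label{secA}

In this section $I$ is any ideal with $\ell=\ell(I)>0$. We fix a minimal reduction $(x)=(x_1,\dots,x_\ell)$ with $r_{(x)}(I)=r(I)$.

\begin{definition}
For $m\ge1$ we set
\[
G_m=\theta\big(H^\ell(\RR)_{-m}\big)\subset H^\ell_I(R)\qquad\text{and}\qquad A_m=\ann_R G_m .
\]
\end{definition}

The modules $G_m$ increase with $m$, and their union is $H^\ell_I(R)$. As $x_1t$ acts surjectively on $H^\ell(\RR)$, we have
\begin{equation}\label{IG}
IG_{m+1}=G_m,\qquad\text{and hence}\qquad IA_m\subset A_{m+1}.
\end{equation}

\begin{lemma}\label{gens}
Let $J=(y_1,\dots,y_\ell)$ be a reduction of $I^n$ and let $s\ge r_J(I^n)$. Then $G_{mn}$ is generated by the classes $[b/y^\alpha]$ with $b\in I^{ns}$ and $|\alpha|=m+s$. In particular
\[
J^{s+1}:I^{ns}\subset A_{\ell n}.
\]
\end{lemma}

\begin{proof}
Compute $H^\ell(\RR)$ with the \v{C}ech complex on the elements $y_it^n$. Then $G_{mn}$ consists of the classes $[b/y^\alpha]$ with $|\alpha|=m+j$ and $b\in I^{nj}$ for some $j$. By enlarging $\alpha$ we may assume $j\ge s$, so that $I^{nj}=J^{j-s}I^{ns}$. A monomial in $y$ in the numerator either kills the class or can be cancelled. This proves the first claim. The second follows because $J^{s+1}\subset(y_1^{\alpha_1},\dots,y_\ell^{\alpha_\ell})$ when $|\alpha|=\ell+s$.
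\end{proof}

We wish to show that $\core(I^n)\subset A_{\ell n}$ too. We first move a single generator of a reduction. The idea of reducing to analytic spread one in this way comes from \cite{PU} and \cite{HT}.

\begin{lemma}\label{onevar}
Let $(y_1,\dots,y_\ell)$ be a reduction of an ideal $K$, and let $\kappa\ge0$ be an integer such that $\kappa!$ is a unit in $R$. Then
\[
[fb/y_1^{\kappa+1}y_2\cdots y_\ell]=0\qquad\text{for all } f\in\core(K) \text{ and } b\in K^\kappa .
\]
\end{lemma}

\begin{proof}
Since $\kappa!$ is a unit, $K^\kappa$ is generated by $\kappa$--th powers. So let $b=g^\kappa$ with $g\in K$. Let $R'$ be the image of $R$ in $(R/(y_2,\dots,y_\ell))[1/y_1]$, and put $\beta=g/y_1$. As $g$ is integral over $(y)$, the ring $B=R'[\beta]$ is a finite $R$--module.

If the residue of $\lambda\in R$ avoids a suitable finite subset of $k$, then $(y_1+\lambda g,y_2,\dots,y_\ell)$ is a reduction of $K$ and $1+\lambda\beta$ is a unit of $B$. Since $f$ lies in this reduction,
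\[
(f/y_1)(1+\lambda\beta)^{-1}\in R'.
\]
The elements $(1+\lambda\beta)^{-1}$ generate $B$ as an $R$--module. To see this, write $B/\m B=k[Z]/(\mu)$ with $\deg\mu=\delta$, and choose $\delta$ admissible distinct nonzero residues $\lambda_i$. The polynomials $\prod_{j\ne i}(1+\lambda_jZ)$ are linearly independent of degree less than $\delta$. Hence the elements $(1+\lambda_iZ)^{-1}$ form a basis of $B/\m B$, and Nakayama's lemma applies.

It follows that $(f/y_1)\beta^\kappa\in R'$. In other words $y_1^jfb\in(y_1^{j+\kappa+1},y_2,\dots,y_\ell)$ for some $j$.
\end{proof}

In characteristic $p$ the lemma reaches only poles of order at most $p$. We make up for this by using the many reductions of $I^n$ that are given by forms of degree $n$ in $x$.

\begin{lemma}\label{span}
Let $S=k[X_1,\dots,X_\ell]$, and let $n\ge1$, $\kappa\ge0$ and $0\le j\le\kappa n$. Then $H^\ell_{(X)}(S)_{-\ell n-j}$ is spanned by the classes
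\[
[X_1^{\kappa n-j}/Y_1^{\kappa+1}Y_2\cdots Y_\ell],
\]
where $Y_1,\dots,Y_\ell$ ranges over the systems of parameters consisting of forms of degree $n$.
\end{lemma}

\begin{proof}
A linear functional on this space is multiplication by a form $g$ of degree $\ell n+j-\ell$, with values in $H^\ell_{(X)}(S)_{-\ell}=k$. Suppose that it kills all the classes. Then
\[
gX_1^{\kappa n-j}\in(Y_1^{\kappa+1},Y_2,\dots,Y_\ell)
\]
for every choice of $Y$. We must show that $g=0$.

Choose subsets $\Lambda_2,\dots,\Lambda_\ell$ of $k$ with $n$ elements each. Put $Y_i=\prod_{\lambda\in\Lambda_i}(X_i-\lambda X_1)$ for $i\ge2$, and $V=\{1\}\times\Lambda_2\times\dots\times\Lambda_\ell$. Any form $Y_1$ of degree $n$ without zeros on $V$ completes these to a system of parameters. Hence $g/Y_1^{\kappa+1}$ agrees on $V$ with a form $h$ of degree $(\ell-1)(n-1)-1$, which is zero if this degree is negative.

For $v\in V$ set $w_v=\prod_{i\ge2}\prod_{\lambda\in\Lambda_i\setminus\{v_i\}}(v_i-\lambda)^{-1}$. In each monomial of $h$, one of $X_2,\dots,X_\ell$ has exponent at most $n-2$. Thus Lagrange interpolation gives $\sum_vw_vh(v)=0$, a case of the Euler--Jacobi formula. Therefore
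\[
\sum_{v\in V}\frac{w_v\,g(v)}{Y_1(v)^{\kappa+1}}=0
\]
as a rational function of the coefficients of $Y_1$. The linear forms $Y_1\mapsto Y_1(v)$ are pairwise non-proportional, so $g(v)=0$ for all $v\in V$. Every point of $\{1\}\times k^{\ell-1}$ belongs to some $V$, and we conclude that $g=0$.
\end{proof}

\begin{theorem}\label{upper}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $[f/y_1\cdots y_\ell]=0$ for every reduction $(y_1,\dots,y_\ell)$ of $I^n$, then $[f/x^\alpha]=0$ whenever $|\alpha|=\ell n$.
\item[(b)] If $\chr k=0$, or if $\chr k=p>0$ and $n(p-1)\ge r(I)$, then $\core(I^n)\subset A_{\ell n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) put $\kappa=j=0$. For (b) let $f\in\core(I^n)$ and $j=r(I)$, and choose $\kappa$ such that $\kappa!$ is a unit and $\kappa n\ge j$. In view of Lemma~\ref{gens}, applied to the reduction $(x)$ of $I$, in both cases we must show that $[fa/x^\alpha]=0$ for $a\in I^j$ and $|\alpha|=\ell n+j$.

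Let $W=H^\ell_{(X)}(R[X])_{-\ell n-j}$. This is a free $R$--module on the classes $[1/X^\alpha]$ with $|\alpha|=\ell n+j$. The substitution $X\mapsto x$ induces a map $\varphi:W\to H^\ell_I(R)$, and our claim is that $fa\,\varphi(W)=0$. By Lemma~\ref{span} and Nakayama's lemma, $W$ is generated by classes
\[
\eta=[X_1^{\kappa n-j}/Y_1^{\kappa+1}Y_2\cdots Y_\ell],
\]
where the $Y_i\in R[X]_n$ reduce to a system of parameters of $k[X]$. Again by Nakayama's lemma, $(Y)$ contains all forms of large degree. Hence the elements $y_i=Y_i(x)$ generate a reduction of $(x)^n$, and thus of $I^n$. Now
\[
fa\,\varphi(\eta)=[f\,ax_1^{\kappa n-j}/y_1^{\kappa+1}y_2\cdots y_\ell]
\qquad\text{with}\quad ax_1^{\kappa n-j}\in(I^n)^\kappa .
\]
This class vanishes by assumption in case (a), and by Lemma~\ref{onevar} in case (b).
\end{proof}

\section{The reverse inclusion}\label{secrev}

We now have to pass from the vanishing of a class in local cohomology to membership in an ideal. The cost of doing so is measured by the following number.

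\begin{definition}\label{defbound}
Let $q$ and $c$ be positive integers. An integer $e\ge0$ is a \emph{torsion bound} for $(I,q,c)$ if
\begin{enumerate}
\item[(i)] $u^e\,H^i(\RR)_j=0$ for all $i<q$ and all $j\ge e$, and
\item[(ii)] $u^e$ kills the kernel of $\theta:H^q(\RR)_{-c}\to H^q_I(R)$.
\end{enumerate}
\end{definition}

Torsion bounds exist, because $H^i(\RR)_j=0$ for $j\gg0$ and the kernel in (ii) is finitely generated.

The next proposition places a resolution of a power of a complete intersection on the Rees algebra. This device is familiar from proofs of Brian\c{c}on--Skoda theorems; see for instance \cite{MMRS}. The ideal $\f b$ will be zero until Section~\ref{secgen}.

\begin{proposition}\label{criterion}
Let $e$ be a torsion bound for $(I,q,c)$, let $n\ge c+(q+1)e$ and $s\ge0$, and put $m=(q+s)n$. Let $\f b$ be an ideal and let $\overline\RR$ be the extended Rees algebra of $I(R/\f b)$. Assume that $J=(y_1,\dots,y_q)\subset I^n$ is a reduction of $I^n$ modulo $\f b$. Let $h\in I^{m-c}$ satisfy $h\f b=0$. If the composition
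\[
H^q(\overline\RR)_{-m}\xrightarrow{\ \theta\ }H^q_I(R/\f b)\xrightarrow{\ h\ }H^q_I(R)
\]
is zero, then $h\in J^{s+1}$. When $\f b=0$ and $s=0$, it suffices that $[h/y_1\cdots y_q]=0$.
\end{proposition}

\begin{proof}
Grade $\ZZ[Y]=\ZZ[Y_1,\dots,Y_q]$ by $\deg Y_i=n$, and map it to $\RR$ by $Y_i\mapsto y_it^n$. The module $\ZZ[Y]/(Y)^{s+1}$ has a free resolution $L$ of length $q$ in which $L_0=\ZZ[Y]$, and $L_i$ is generated in degree $(s+i)n$ for $i\ge1$ (\cite{BE}). For $s=0$ it is the Koszul complex.

Let $\check C$ be the \v{C}ech complex on generators of $It$. For a graded $\RR$--module $\MM$, let $E(\MM)$ be the zeroth cohomology of the total complex of $L\otimes\check C\otimes\MM$, where $L_i$ sits in cohomological degree $-i$. There are homogeneous $\RR$--linear maps, natural in $\MM$,
\[
\MM/(Jt^n)^{s+1}\MM\ \xleftarrow{\ \rho\ }\ E(\MM)\ \xrightarrow{\ \varepsilon\ }\ L_q\otimes H^q(\MM).
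\]
The map $\rho$ is induced by the projection $\check C\to\RR$. It is bijective for $\MM=\overline\RR$, because a power of $It$ kills the homology of $L\otimes\overline\RR$. The map $\varepsilon$ is induced by the projection of $L$ onto its last term. Filtering $L$ by the subcomplexes $L_{\le i}$, we see that $\ker\varepsilon$ has a filtration with $q$ factors, which are subquotients of $L_i\otimes H^i(\MM)$ for $0\le i<q$.

Multiplication by $ht^{m-c}$ is a well defined map $\overline\RR\to\RR$. Let $\xi\in E(\RR)_{m-c}$ be the image of $\rho^{-1}(1)\in E(\overline\RR)_0$ under the induced map. Then $\rho(\xi)$ is the class of $ht^{m-c}$. Since $L_q$ is generated in degree $m$, the coordinates of $\varepsilon\rho^{-1}(1)$ lie in $H^q(\overline\RR)_{-m}$. So the coordinates of $\varepsilon(\xi)$ lie in $H^q(\RR)_{-c}$, and $\theta$ kills them by assumption. If $\f b=0$ and $s=0$, then $\varepsilon\rho^{-1}$ is up to sign the natural map from Koszul cohomology to local cohomology, and $\theta\varepsilon(\xi)=\pm[h/y_1\cdots y_q]$. In either case (ii) shows that $u^e\xi\in\ker\varepsilon$.

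Let $1\le\lambda\le q$ and $i<q$. In degree $m-c-\lambda e$ the module $L_i\otimes H^i(\RR)$ is a sum of components $H^i(\RR)_j$ with $j\ge n-c-qe\ge e$, so by (i) it is killed by $u^e$. Thus each of $q$ further multiplications by $u^e$ moves $u^e\xi$ one step down the filtration of $\ker\varepsilon$, and $u^{(q+1)e}\xi=0$. Applying $\rho$ and setting $t=1$ we obtain $h\in J^{s+1}$.
\end{proof}

This already gives information on an arbitrary ideal.

\begin{corollary}\label{cd}
Let $I$ be an ideal with $\ell=\ell(I)>0$. For every $c\ge1$ and all $n\gg0$,
\[
\core(I^n)\cap I^{\ell n-c}=A_{\ell n}\cap I^{\ell n-c}.
\]
Moreover, $H^\ell_I(R)=0$ if and only if for every $c$ one has $I^{\ell n-c}\subset\core(I^n)$ for $n\gg0$.
\end{corollary}

\begin{proof}
The equality follows from Theorem~\ref{upper}(b) and from Proposition~\ref{criterion} with $q=\ell$, $s=0$ and $\f b=0$. By (\ref{IG}) we have $I^{\ell n-c}G_{\ell n}=G_c$ when $\ell n\ge c$. So for $n\gg0$, $I^{\ell n-c}\subset\core(I^n)$ if and only if $G_c=0$. Finally $H^\ell_I(R)=\bigcup_cG_c$.
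\end{proof}

To compute the whole core we need to know that $A_m\subset I^{m-c}$. This is where unmixedness enters. We will use that for a regular sequence $z_1,\dots,z_\ell$ in a local ring and for $m\ge\ell$,
\begin{equation}\label{irr}
\bigcap_{|\alpha|=m}(z_1^{\alpha_1},\dots,z_\ell^{\alpha_\ell})=(z)^{m-\ell+1}.
\end{equation}
The inclusion $\supset$ is clear. Conversely, suppose that $\sum_{|\beta|=j}a_\beta z^\beta$ lies in the intersection and $j\le m-\ell$. Then $a_\beta z^\beta\in(z_1^{\beta_1+1},\dots,z_\ell^{\beta_\ell+1})$ for each $\beta$, so $a_\beta\in(z)$, and the element lies in $(z)^{j+1}$.

\begin{lemma}\label{embed}
Let $R$ be formally unmixed. There are a complete local Gorenstein ring $Q$ of dimension $d$, a surjection $Q\to\widehat R$, and an embedding of $\widehat R$ into a finite free $Q$--module $F$, with the following property. Every part of a system of parameters $x_1,\dots,x_\ell$ of $R$ lifts to a part of a system of parameters $z_1,\dots,z_\ell$ of $Q$, and if $f\in R$ satisfies $[f/x^\alpha]=0$ for all $\alpha$ with $|\alpha|=m$, then
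\[
f\in\widehat R\cap(z)^{m-\ell+1}F .
\]
\end{lemma}

\begin{proof}
Write $\widehat R$ as a quotient of a complete regular local ring, and let $Q$ be the quotient of that ring by a maximal regular sequence in the kernel. The associated primes of the $Q$--module $\widehat R$ are minimal primes of $Q$. The map from $\widehat R$ to its double $Q$--dual is bijective at these primes, hence injective, and a dual embeds into a free module.

The lifts $z_i$ exist by prime avoidance, since $\dim Q=\dim R$, and they form a regular sequence. The classes $[f/z^\alpha]$ vanish in $H^\ell_{(z)}(F)$, which means that $f\in(z_1^{\alpha_1},\dots,z_\ell^{\alpha_\ell})F$. Now apply (\ref{irr}).
\end{proof}

Recall that $I$ is \emph{equimultiple} if its height equals $\ell(I)$.

\begin{theorem}\label{equi}
Let $R$ be formally unmixed and let $I$ be equimultiple of height $\ell>0$. There is an integer $c\ge1$ such that $A_m\subset I^{m-c}$ for all $m$. Fix any such $c$ and a torsion bound $e$ for $(I,\ell,c)$. Let $n\ge c+(\ell+1)e$, and if $\chr k=p>0$ assume $n(p-1)\ge r(I)$. Then
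\[
\core(I^n)=A_{\ell n}=J^{s+1}:I^{ns}
\]
for every minimal reduction $J$ of $I^n$ and every $s\ge r_J(I^n)$. Furthermore $\core(I^{n+1})=I^\ell\core(I^n)$ for $n\gg0$.
\end{theorem}

\begin{proof}
A minimal reduction $(x)$ of $I$ is generated by part of a system of parameters, and $[1/x^\alpha]\in G_{|\alpha|}$. So $c$ exists by Lemma~\ref{embed} and the Artin--Rees lemma.

Let $s\ge0$ and $m=(\ell+s)n$. By (\ref{IG}) and Proposition~\ref{criterion},
\[
I^{ns}A_{\ell n}\subset A_m=A_m\cap I^{m-c}\subset J^{s+1}
\]
for every minimal reduction $J$ of $I^n$. Thus $A_{\ell n}\subset J^{s+1}:I^{ns}$, and the case $s=0$ gives $A_{\ell n}\subset\core(I^n)$. The opposite inclusions are Lemma~\ref{gens} and Theorem~\ref{upper}(b).

Finally, $\bigoplus_{m\ge1}A_mt^m$ is a submodule of the finite $R[It]$--module $\bigoplus_{m\ge1}I^{m-c}t^m$. Hence $A_{m+1}=IA_m$ for $m\gg0$.
\end{proof}

\section{Uniform bounds}\label{secunif}

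To prove Theorem~\ref{main} we must choose $c$ and $e$ independently of the $\m$--primary ideal $I$. We do not bound the degrees in which $H^i(\RR)$ vanishes. Instead we compare $\RR$ with a Koszul complex whose local cohomology is explicit, and show that a fixed power of $u$ kills the difference. We use two known results. The first is a consequence of Huneke's uniform Brian\c{c}on--Skoda theorem (\cite[Theorem 4.13]{H}), due to Aberbach, Hosry and Striuli. The second is due to Roberts.

\begin{theorem}\label{known}
Let $B$ be a complete Noetherian local ring.
\begin{enumerate}
\item[(a)] {\rm(\cite[Section 4]{AHS})} There is an integer $e$ such that $K^{j+e}\subset J^j$ for all $j$, all ideals $K$ of $B$, and all reductions $J$ of $K$.
\item[(b)] {\rm(\cite{Ro}, see \cite[8.1.1 and 8.1.2]{BH})} If $B$ is a domain of dimension $\delta>0$, there is a nonzero element of the maximal ideal that kills $H_i(F)$ for all $i\ge1$ and all complexes $0\to F_\delta\to\dots\to F_0\to0$ of finite free $B$--modules with homology of finite length.
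\end{enumerate}
\end{theorem}

Let $z=z_1,\dots,z_g$ be a sequence in $\m$ and let $M$ be an $R$--module. We regard $M$ as a module over $P=\ZZ[\zeta_1,\dots,\zeta_g]$ via $\zeta_i\mapsto z_i$, and we write
\[
T_i^j(z;M)=\Tor_i^P(P/(\zeta)^j,M).
\]
Let $\KK(z;M)$ be the Koszul complex of the elements $uZ_i-z_i$ on the polynomial module $M[Z_1,\dots,Z_g,u]$, graded by $\deg Z_i=1$ and $\deg u=-1$. The substitution $Z_i\mapsto z_it$ defines an augmentation
\[
\KK(z;M)\longrightarrow\RR(z;M)=\bigoplus_{j\in\ZZ}(z)^jMt^j ,
\]
whose mapping cone we denote by $C(z;M)$.

The complex $\KK(\zeta;P)$ is a resolution of $\RR(\zeta;P)=\ZZ[Z,u]$ by free $P$--modules, and $\KK(z;M)=\KK(\zeta;P)\otimes_PM$. Hence $H_i(\KK(z;M))_j=\Tor^P_i((\zeta)^j,M)$. It follows that in degree $j$ the homology modules of $C(z;M)$ are the $T^j_i(z;M)$ with $i\ge1$, and that $u$ acts on them by the natural maps $T_i^{j+1}\to T_i^j$.

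We call a family of $R[u]$--modules \emph{negligible} if one power of $u$ kills all its members. A family of complexes is negligible if the family of its homology modules is.

\begin{proposition}\label{prozero}
Let $R$ be complete and let $M$ be a finite $R$--module. There is an integer $e$ such that
\[
T_i^{j+e}(z;M)\longrightarrow T_i^j(z;M)
\]
is zero for all $i,j\ge1$ and all finite sequences $z$ in $\m$ such that $M/(z)M$ has finite length. Equivalently, the complexes $C(z;M)$ form a negligible family.
\end{proposition}

For $i=1$ this is a form of the uniform Artin--Rees theorem of \cite{H}.

\begin{proof}
If $e'$ and $e''$ work for a submodule of $M$ and the quotient by it, then $e'+e''$ works for $M$. So we may assume that $M=R/\f p$ with $\f p$ prime of dimension $\delta$, and that the proposition holds for modules of smaller dimension. Given $z$, choose $x=x_1,\dots,x_\delta$ in $(z)$ generating a reduction of $(z)$ modulo $\f p$.

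We first show that the complexes $C(x;M)$ are negligible. If $\delta=0$ they are exact. If $\delta>0$, Theorem~\ref{known}(b) provides an element $a\in\m\setminus\f p$, independent of $x$, that kills $T_i^j(x;M)$ for all $i,j\ge1$. Then the connecting maps $T^j_{i+1}(x;M/aM)\to T^j_i(x;M)$ are surjective. They commute with the transition maps, so the claim follows from the proposition for $M/aM$.

Next let $w$ be the concatenation of $x$ and $z$, and put $\mathcal S=\RR(w;M)=\RR(z;M)$. The quotients $\mathcal S/\RR(x;M)$ are negligible by Theorem~\ref{known}(a). Hence the cone of $\KK(x;M)\to\mathcal S$ is negligible. It has at most $\delta+2$ nonzero homology modules. So it stays negligible when we adjoin the variables $Z$ and tensor with the Koszul complex on $uZ-z$, whatever the length of $z$. Thus the first of the two maps
\[
\KK(w;M)\longrightarrow K_\bullet(uZ-z;\,\mathcal S[Z])\longrightarrow\mathcal S
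\]
has a negligible cone. In the variables $Z_i'=Z_i-z_it$ the middle complex is $K_\bullet(uZ';\mathcal S[Z'])$. Since $u$ is regular on $\mathcal S$, it has the same cycles as the resolution $K_\bullet(Z';\mathcal S[Z'])$ of $\mathcal S$, and its boundaries are $u$ times those of the resolution. So $u$ kills the homology of the cone of the second map. We conclude that the complexes $C(w;M)$ are negligible.

Finally, write $x_i=\sum_ja_{ij}z_j$. Let $X_i$ be the variable attached to $x_i$, and put $X_i'=X_i-\sum_ja_{ij}Z_j$. Then $\KK(w;M)$ is isomorphic to the Koszul complex of $uZ-z$ and $uX'$ on $M[Z,X',u]$. This complex is graded by the degree in $X'$, its part of degree zero is $\KK(z;M)$, and the augmentation kills $X'$. Therefore $C(z;M)$ is a direct summand of $C(w;M)$.
\end{proof}

As a consequence, limit closures are attained at a uniform stage. For a sequence $x$ we write $x^{[\tau]}$ for the sequence of its $\tau$--th powers.

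\begin{lemma}\label{limit}
Let $R$ be complete. There is an integer $\tau\ge1$ such that, for every system of parameters $x$, the kernel of $R/(x)\to H^d_\m(R)$ maps to zero in $R/(x^{[\tau]})$ under multiplication by $(x_1\cdots x_d)^{\tau-1}$.
\end{lemma}

\begin{proof}
There is a spectral sequence $H^i(x;H^j_\m(R))\Rightarrow H^{i+j}(x;R)$ of Koszul cohomology, compatible with the transition maps from $x$ to $x^{[\sigma]}$. The map in question is its edge map in total degree $d$. So its kernel has a filtration with $d$ factors, which are subquotients of $H^i(x;H^{d-i}_\m(R))$ for $1\le i\le d$.

Let $M_i$ be the Matlis dual of $H^{d-i}_\m(R)$, a finite $R$--module. The transition map on $H^i(x;H^{d-i}_\m(R))$ is dual to
\[
\Tor^P_i(P/(\zeta^{[\sigma]}),M_i)\longrightarrow\Tor^P_i(P/(\zeta),M_i),
\]
which factors through $T_i^\sigma(x;M_i)$. By Proposition~\ref{prozero} there is a $\sigma$, independent of $x$, for which all these maps vanish. Thus passing from $x$ to $x^{[\sigma]}$ moves the kernel one step down its filtration, and $\tau=\sigma^d$ works.
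\end{proof}

\begin{theorem}\label{uniform}
Let $R$ be complete and let $c\ge1$. There is an integer $e$ that is a torsion bound for $(I,d,c)$ for every $\m$--primary ideal $I$.
\end{theorem}

\begin{proof}
Let $(x)=(x_1,\dots,x_d)$ be a reduction of $I$ and put $\KK=\KK(x;R)$, a complex of free $R[X,u]$--modules. By Proposition~\ref{prozero} and Theorem~\ref{known}(a), the cones of the maps $\KK\to\RR$ are negligible as $I$ and $x$ vary. They have at most $d+2$ nonzero homology modules, so their local hypercohomology with support in $(X)$ is negligible too. Hence there is an integer $e_0$, independent of $I$, such that $u^{e_0}$ kills the kernels and cokernels of all the maps
\[
\mathbb H^i_{(X)}(\KK)\longrightarrow H^i_{(X)}(\RR)=H^i(\RR).
\]

The only nonzero local cohomology module of $R[X,u]$ is $H^d_{(X)}(R[X,u])$, which lives in negative degrees. Thus $\mathbb H^i_{(X)}(\KK)$ is the $(d-i)$--th Koszul homology of $uX-x$ on this module, and it vanishes in nonnegative degrees. This gives condition (i) of Definition~\ref{defbound} for every $e\ge e_0$.

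For $i=d$ we obtain $\mathbb H^d_{(X)}(\KK)=H^d_{(X)}(\ZZ[X,u])\otimes_PR$, where $\zeta_i=uX_i$. Its component of degree $-m$ is $V_m\otimes_PR$, where $V_m\subset H^d_{(\zeta)}(P)$ is spanned by the classes $[1/\zeta^\alpha]$ with $|\alpha|\le m$, and $u$ acts through the inclusions $V_m\subset V_{m+1}$. Let $U_m\cong P/(\zeta^{[m]})$ be the submodule generated by $[1/(\zeta_1\cdots\zeta_d)^m]$. For $m\ge1$ and $\tau$ as in Lemma~\ref{limit},
\[
V_m\subset U_m\subset U_{m\tau}\subset V_{dm\tau}.
\]
A $u$--torsion element of $V_m\otimes R$ maps to the kernel of $U_m\otimes R=R/(x^{[m]})\to H^d_\m(R)$. By Lemma~\ref{limit} it dies in $U_{m\tau}\otimes R$. So it is killed by $u^{dm\tau}$.

Now let $\xi\in H^d(\RR)_{-c}$ with $\theta(\xi)=0$. Then $u^{e_0}\xi$ is the image of an element of $\mathbb H^d_{(X)}(\KK)_{-c-e_0}$, which is necessarily $u$--torsion. Hence (ii) holds with $e=e_0+d(c+e_0)\tau$.
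\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extension and contraction identify the $\m$--primary ideals of $R$ with those of $\widehat R$, compatibly with minimal reductions, reduction numbers, colons and limit closures. So we may assume that $R$ is complete.

Let $R\subset F$ be as in Lemma~\ref{embed}. For a system of parameters $z$ of $Q$ the sequences
\[
T_1^j(z;F/R)\longrightarrow R/(z)^jR\longrightarrow F/(z)^jF
\]
are exact. Proposition~\ref{prozero}, applied over $Q$, therefore gives an integer $e_1$, independent of $z$, such that $R\cap(z)^{j+e_1}F\subset(z)^jR$ for all $j$. Put $c=e_1+d$. By Lemma~\ref{embed}, for every system of parameters $x$ of $R$,
\begin{equation}\label{deep}
[f/x^\alpha]=0\ \text{ whenever } |\alpha|=m\qquad\Longrightarrow\qquad f\in(x)^{m-c}.
\end{equation}
In particular $A_m\subset I^{m-c}$ for all $m$ and all $\m$--primary ideals $I$. Let $e$ be as in Theorem~\ref{uniform}, and set $N=c+(d+1)e$.

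Part (b) now follows from Theorem~\ref{equi}. For (a), suppose that $f\in J^{\lim}$ for every minimal reduction $J$ of $I^n$. Then $f\in I^{dn-c}$ by Theorem~\ref{upper}(a) and (\ref{deep}). The last sentence of Proposition~\ref{criterion} shows that $f\in J$ for every $J$. The other inclusion is obvious.

Finally let $R$ be Cohen--Macaulay and $n\ge1$. Then $J^{\lim}=J$, and $A_{(d+s)n}\subset J^{s+1}$ for all $s\ge0$ by (\ref{irr}). This inclusion was the only use of the condition $n\ge c+(\ell+1)e$ in Theorem~\ref{equi}, so $N=1$ works.
\end{proof}

\section{Arbitrary local rings}\label{secgen}

In this section $R$ is complete but need not be unmixed. Let $D_q$ be the largest ideal of $R$ that has dimension at most $q$ as a module, and put $D_{-1}=0$. This dimension filtration is known to be related to limit closures (\cite{CQ}). We begin by constructing the ideals of Theorem~\ref{general}.

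\begin{lemma}\label{quotients}
For $0\le q\le d$ there is an ideal $\f c_q$ such that $R/\f c_q$ is unmixed of dimension $q$ and the map $H^q_\m(R)\to H^q_\m(R/\f c_q)$ is injective. Any such ideal satisfies $D_q\cap\f c_q=D_{q-1}$.
\end{lemma}

\begin{proof}
Write $R$ as a quotient of a complete regular local ring $S$ of dimension $\sigma$, and let $E^\bullet$ be the minimal injective resolution of $S$. Then $E^{\sigma-q}$ is the direct sum of the injective hulls of the $S/\f p$ with $\dim S/\f p=q$. Choose finitely many cocycles in $\Hom_S(R,E^{\sigma-q})$ whose classes generate $\Ext^{\sigma-q}_S(R,S)$. Let $\f c_q$ be the intersection of their annihilators and of one prime of $R$ of dimension $q$. Then $R/\f c_q$ is unmixed of dimension $q$, and
\[
\Ext_S^{\sigma-q}(R/\f c_q,S)\longrightarrow\Ext_S^{\sigma-q}(R,S)
\]
is surjective. By local duality this is equivalent to the asserted injectivity.

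Localizing the surjection at a prime $\f p$ of dimension $q$ and using local duality over $S_{\f p}$, we see that $(D_q)_{\f p}=H^0_{\f p}(R_{\f p})$ injects into $(R/\f c_q)_{\f p}$. Thus $D_q\cap\f c_q\subset D_{q-1}$. Conversely $D_{q-1}\subset\f c_q$, since $R/\f c_q$ is unmixed of dimension $q$.
\end{proof}

\begin{theorem}\label{decomp}
Let $\f c_0,\dots,\f c_d$ be as in Lemma~\ref{quotients}, and let $\pi_q:R\to R_q=R/\f c_q$ be the projections. For every $\m$--primary ideal $I$ and all $n\gg0$,
\[
\core(I^n)=\bigcap_{q=0}^d\pi_q^{-1}\big(\core(I^nR_q)\big).
\]
\end{theorem}

Since $R_0$ is Artinian, $\core(I^nR_0)=0$. For $q\ge1$ the core of $I^nR_q$ is computed by Theorem~\ref{equi}. So Theorem~\ref{general} follows at once.

\begin{proof}
Denote the right hand side by $C$. The ideal $\bigoplus_j(\f c_q\cap I^j)t^j$ of $R[It]$ is finitely generated. Hence for $n\gg0$ we have $\f c_q\cap I^{n(j+1)}=(\f c_q\cap I^n)I^{nj}$ for all $j\ge0$. Consequently, if $J\subset I^n$ is a reduction of $I^n$ modulo $\f c_q$, then $J+(\f c_q\cap I^n)$ is a reduction of $I^n$. This proves that $\core(I^n)\subset C$.

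For the converse we claim that, for $1\le q\le d$ and $n\gg0$,
\begin{equation}\label{step}
C\cap D_q\subset\core(I^n)+(C\cap D_{q-1}).
\end{equation}
This suffices, as $D_d=R$ and $C\cap D_0\subset\f c_0\cap D_0=0$.

Let $f\in C\cap D_q$. Let $G'_m$ and $A'_m$ be the modules and ideals of Section~\ref{secA} for the ideal $IR_q$. By Theorem~\ref{equi} we have $\pi_q(f)\in A'_{qn}\subset I^{qn-c'}R_q$, with $c'$ independent of $n$. The Artin--Rees lemma for $\pi_q(D_q)\subset R_q$ now gives an integer $c\ge1$, independent of $n$ and $f$, and an element $h\in I^{qn-c}D_q$ with $\pi_q(h)=\pi_q(f)$. Then $f-h\in D_q\cap\f c_q=D_{q-1}$. Since $\core(I^n)\subset C$, it remains to show that $h\in\core(I^n)$.

Put $\f b=\f c_q\cap\ann D_q$. Then $h\f b=0$ and $\dim R/\f b=q$. Any reduction of $I^n$ contains elements $y_1,\dots,y_q$ that generate a reduction of $I^n$ modulo $\f b$. In the notation of Proposition~\ref{criterion}, the composition
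\[
H^q(\overline\RR)_{-qn}\longrightarrow H^q_\m(R/\f b)\xrightarrow{\ h\ }H^q_\m(R)\longrightarrow H^q_\m(R_q)
\]
has image in $\pi_q(h)G'_{qn}=0$, and its last map is injective. So Proposition~\ref{criterion} shows that $h\in(y_1,\dots,y_q)$ once $n\ge c+(q+1)e$, where $e$ is a torsion bound for $(I,q,c)$. This proves (\ref{step}).
\end{proof}

\section{Examples}\label{secex}

We close by testing the hypotheses of Theorem~\ref{main}. The first example shows that $N$ cannot be bounded in terms of the dimension, even for domains in characteristic zero.

\begin{example}\label{exN}
Fix $n\ge1$ and put $v=2n+3$. Let $B=k[[a,b]]$, with maximal ideal $\f n$, and let
\[
M_0=(a^v,a^{v-1}b,ab^{v-1},b^v),\qquad g=(ab)^{v-2},\qquad M=M_0+(g).
\]
Consider the subring $R=B\oplus M\sqrt a$ of $B[\sqrt a\,]$ and the ideal $I=\f nR$. Then
\begin{enumerate}
\item[(a)] $R$ is a complete local domain of dimension $2$;
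\item[(b)] $I$ is a parameter ideal, so $r(I)=0$;
\item[(c)] $J=(a^n,b^n)R$ is a minimal reduction of $I^n$.
\end{enumerate}
We have $\f n^jM_0=\f n^{v+j}$ for $j\ge v-3$. Hence for every $s\ge1$
\[
g\,\f n^{ns}\subset\f n^{2v-4+ns}=\f n^{n(s+2)-1}M_0\subset(a^n,b^n)^{s+1}M .
\]
Thus $g\sqrt a\in J^{s+1}:I^{ns}$. But $g$ is a minimal generator of $M$, so $g\sqrt a$ does not even belong to $I=\f n\oplus\f nM\sqrt a$. Therefore $\core(I^n)\ne J^{s+1}:I^{ns}$, and this ring requires $N>n$.
\end{example}

Next we return to the example of Fouli.

\begin{example}
Let $R=k[x,y,z]_{(x,y,z)}/(z^3)$ with $\chr k=2$, and let $I=(x^2,y^2,xz,yz)$. By \cite[Example 4.1]{F}, $r(I)=2$ and $\core(I)\ne J^{s+1}:I^s$ for a general minimal reduction $J$ and every $s\ge1$. Here $N=1$, so Theorem~\ref{main}(b) shows that the formula holds for $I^n$ for every $n\ge2$. In this example the inequality $n(p-1)\ge r(I)$ describes exactly the powers for which the formula is valid.
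\end{example}

Unmixedness cannot be removed from Theorem~\ref{main}.

\begin{example}
Let $R=k[[a,b]]/(ab,b^2)$ and $I=\m$. The element $b$ belongs to $J^{\lim}$ and to $J^{s+1}:I^{ns}$ for every minimal reduction $J$ of $I^n$ and every $s\ge1$, while $b\notin I^n$ for $n\ge2$. In Theorem~\ref{general} this element is excluded by the ideal $\f c_0$, which may be taken to be $(a)$.
\end{example}

Finally, for ideals that are not equimultiple the influence of the characteristic can persist in all high powers.

\begin{example}
Let $R$ be the polynomial ring over $k$ in the entries of a generic $2\times3$ matrix, localized at the homogeneous maximal ideal, and let $I$ be the ideal of maximal minors. Then $\ell(I)=3$. The module $H^3_I(R)$ vanishes if $\chr k>0$ (\cite[III.4.1]{PS}), and it is nonzero if $\chr k=0$ (\cite{BS}). We apply Corollary~\ref{cd} and its proof. In positive characteristic, for every $c$ we have $I^{3n-c}\subset\core(I^n)$ for $n\gg0$. In characteristic zero there is a $c$ for which this inclusion fails for all large $n$.
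\end{example}

\end{document}
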